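\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[round,comma]{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\pr}{\textup{pr}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\title{Optimal Gaussian partitions with thick walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the largest Gaussian measure that a partition of $\R^n$ into $N$ cells of equal measure can keep at distance $r$ from its walls. For fixed $r$ and $n/(\log N)^2\to\infty$, it is $\exp\{-2r\sqrt{\log N}-(\sqrt2-1)r^2\}$. Simplicial partitions, which minimize Gaussian perimeter, fall short of this by the factor $\exp\{(2-\sqrt2)r^2\}$. We show that they are in fact never optimal for $N\ge3$, whatever the radius and the measures of the cells, so the Gaussian multi-bubble theorem does not extend to neighbourhoods of the walls. For radii of order $\sqrt{\log N}$ we find the exact exponent, which has a phase transition.
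\end{abstract}

\section{Introduction}

Let $\Omega=(\Omega_1,\ldots,\Omega_N)$ be a Borel partition of $\R^n$ and let $\gamma$ be the standard Gaussian measure. For $r>0$, let $C_r(\Omega)$ be the measure of the set of points $x$ such that the open ball $B(x,r)$ lies in a single cell. Then $1-C_r(\Omega)$ is the measure of the $r$-neighbourhood of the walls of $\Omega$. How large can $C_r(\Omega)$ be when the measures of the cells are prescribed? For $N=2$ the Gaussian isoperimetric inequality shows that half-spaces are optimal for every $r$. For more cells, the question has been approached from two sides.
\begin{enumerate}
\item
{\bf One cell at a time}: Suppose that every cell has measure $1/N$, and apply the isoperimetric inequality to each of them. For fixed $r$ this gives
\begin{equation}\label{eq:old}
C_r(\Omega)\le\{1+o(1)\}\exp\left(-\sqrt2\,r\sqrt{\log N}-r^2/2\right),\quad N\to\infty.
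\end{equation}
This is how \cite{FFF2018} bound the robustness of a classifier with $N$ classes, and how \cite{TIDM2020} bound the precision of a generative model with $N$ modes.
\item
{\bf Walls of zero thickness}: As $r\to0$, the problem turns into that of minimizing Gaussian perimeter. For $N\le n+1$, \cite{MN2022} proved that the minimizers are the {\it simplicial partitions}, the Voronoi partitions of $N$ equidistant points. See \cite{LWWXZ2026} for an extension to weighted manifolds. \cite{ITMP2023} appealed to the theorem of Milman and Neeman in proposing simplicial partitions for the latent space of Lipschitz generative models, where the walls have positive thickness.
\end{enumerate}

The first approach ignores that the cells must fit together, and the second gives no information at a positive radius. For a single set, the perimeter inequality can be integrated to give the inequality for neighbourhoods. For a partition this fails, because the shrunken cells no longer form a partition. This leaves open whether simplicial partitions remain optimal, and what the optimal value is.

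In this paper we answer the first question completely and the second asymptotically. Simplicial partitions are not optimal for any $N\ge3$, any $r>0$ or any positive cell measures (Proposition~\ref{prop:never}). For cells of equal measure, fixed $r$ and $n/(\log N)^2\to\infty$, we prove in Proposition~\ref{prop:fixed} that
\begin{equation}\label{eq:new}
\sup_\Omega C_r(\Omega)=\{1+o(1)\}\exp\left\{-2r\sqrt{\log N}-(\sqrt2-1)r^2\right\},\quad N\to\infty.
\end{equation}
The upper bound holds in every dimension. We do not identify an exact maximizer for fixed $N$.

Two features of \eqref{eq:new} deserve mention. First, the leading constant in the exponent is $2$, so \eqref{eq:old} is not of the right order. Second, the value is attained by partitions in which all of the protected mass comes from a vanishing fraction of the cells. The other cells only fill the space in between.

\subsection*{Notation}

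We write $\Phi$ for the standard normal distribution function, $\bar\Phi=1-\Phi$ and $u_N=\bar\Phi^{-1}(1/N)$. Throughout, $Z$ is a standard normal vector in $\R^n$ and $\xi_1,\xi_2,\ldots$ are standard normal variables, all independent, and $M_m=\max(\xi_1,\ldots,\xi_m)$. The open $r$-neighbourhood of a set $S$ is denoted by $S^{+r}$. Finally, $a_+=\max(a,0)$.

\section{Background on Gaussian partitions}\label{sec:background}

\begin{definition}
The $r$-core of a cell $\Omega_i$ is the closed set $\{x:B(x,r)\subset\Omega_i\}$, so that $C_r(\Omega)$ is the total measure of the $r$-cores. Define $K_{N,n}(r)$ to be the supremum of $C_r(\Omega)$ over Borel partitions of $\R^n$ into $N$ cells of measure $1/N$.
\end{definition}

The $r$-cores of distinct cells are at distance at least $2r$. In the other direction, let $v_1,\ldots,v_N$ be positive with sum $1$. Let $S_1,\ldots,S_m$, $m\le N$, be closed sets such that the $S_i^{+r}$ are disjoint and $\gamma(S_i^{+r})\le v_i$. Since $\gamma$ has no atoms, the rest of $\R^n$ can be distributed to give a partition $\Omega$ with
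\begin{equation}\label{eq:fill}
\gamma(\Omega_i)=v_i\quad(i\le N),\qquad C_r(\Omega)\ge\sum_{i\le m}\gamma(S_i).
\end{equation}

We use two known inequalities. The first is the Gaussian isoperimetric inequality \citep{ST1974,B1975}: for Borel sets $S$,
\begin{equation}\label{eq:iso}
\Phi^{-1}\{\gamma(S^{+r})\}\ge\Phi^{-1}\{\gamma(S)\}+r.
\end{equation}
In particular, sets $S,S'$ of positive measure at distance at least $\rho>0$ satisfy
\begin{equation}\label{eq:two}
\Phi^{-1}\{\gamma(S)\}+\Phi^{-1}\{\gamma(S')\}\le-\rho.
\end{equation}
The second is a quantitative form of Slepian's inequality \citep[Theorem~2.1]{LS2002}. If $X$ and $Y$ are Gaussian vectors with standard normal marginals and correlations $\rho^X_{jl}$ and $\rho^Y_{jl}$, then for all real $a_j$,
\begin{equation}\label{eq:slepian}
\pr(X_j\le a_j\ \forall j)\le\pr(Y_j\le a_j\ \forall j)+\frac1{2\pi}\sum_{j<l}\left(\arcsin\rho^X_{jl}-\arcsin\rho^Y_{jl}\right)_+.
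\end{equation}

\begin{definition}
Let $n\ge N-1$ and let $a_1,\ldots,a_N\in\R^n$ satisfy $|a_i-a_j|=\sqrt2$ for $i\ne j$. For $b\in\R^N$, the simplicial partition $\Omega(b)$ assigns $x$ to an index $i$ that maximizes $\langle a_i,x\rangle+b_i$.
\end{definition}

The differences $\langle a_i-a_j,Z\rangle$ have the joint law of the differences $\xi_i-\xi_j$. Let $I_b$ be the index that maximizes $\xi_i+b_i$. Shifting $\xi_i$ by $\sqrt2r$ shows that the $r$-core of $\Omega_i(b)$ has measure
\begin{equation}\label{eq:tilt}
\begin{split}
P_i(b)&:=\pr\left\{\xi_i+b_i\ge\max_{j\ne i}(\xi_j+b_j)+\sqrt2r\right\}\\
&\phantom{:}=e^{-r^2}E\left(e^{-\sqrt2r\xi_i}\,;\,I_b=i\right).
\end{split}
\end{equation}
For the simplicial partition into $m$ cells of equal measure, $C_r$ therefore equals
\begin{equation}\label{eq:A}
A_m(r):=e^{-r^2}E\left(e^{-\sqrt2rM_m}\right).
\end{equation}

\section{Simplicial partitions are never optimal}

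\begin{proposition}\label{prop:never}
Let $N\ge3$, $n\ge N-1$, $r>0$ and $b\in\R^N$. There is a partition $\Omega'$ of $\R^n$ with $\gamma(\Omega'_i)=\gamma\{\Omega_i(b)\}$ for all $i$ and $C_r(\Omega')>C_r\{\Omega(b)\}$.
\end{proposition}

The reason is that the points near a triple junction are farther than $r$ from every core. They can be reassigned at no cost, which leaves room to move the cores. For noise stability, \cite{HMN2016} showed that simplicial partitions are not optimal when the measures are unequal. Here the failure includes the case of equal measures.

\section{Bounds for a given number of cells}

\subsection{Separated sets}

The upper bound rests on the following comparison for several mutually distant sets. Such families underlie the separation distance of \citet[Chapter~$3\frac12$]{G1999}. We only apply the comparison with equal distances, but its proof requires the distances to vary.

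\begin{lemma}\label{lem:sep}
Let $y_1,\ldots,y_k\in\R^\ell$ be distinct and let $S_1,\ldots,S_k\subset\R^n$ be closed sets with
\begin{equation}\label{eq:sep}
|x-x'|\ge|y_i-y_j|,\quad x\in S_i,\ x'\in S_j.
\end{equation}
Let $f_1,\ldots,f_k:\R^\ell\to[0,1]$ be measurable with sum $1$, and let $\xi=(\xi_1,\ldots,\xi_\ell)$. Then $\gamma(S_i)\le E\{f_i(y_i+\xi)\}$ for at least one $i$.
\end{lemma}

The proof takes a worst counterexample and moves the boundary between each pair of sets at a constant normal speed. This variation is modelled on the inward fields of \cite{MN2022}. We control its effect at the corners by \eqref{eq:slepian}, so no regularity theory is needed.

\begin{corollary}\label{cor:sep}
Let $S_1,\ldots,S_k\subset\R^n$, $k\ge2$, be closed sets of positive measure at mutual distances at least $2r$. Then there is $b\in\R^k$ such that $\gamma(S_i)\le P_i(b)$ for all $i$.
\end{corollary}

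\subsection{Upper and lower bounds}

Corollary~\ref{cor:sep} does not by itself bound $C_r$, since $\sum_iP_i(b)$ can be arbitrarily close to $1$. However, this happens only when a few indices carry most of the mass, and these can be controlled by the measures of their cells.

\begin{proposition}\label{prop:upper}
Let $\Omega$ be a finite Borel partition of $\R^n$ whose cells have measure at most $1/N$, where $N\ge2$. For every $r>0$ and every integer $m\ge1$,
$$
C_r(\Omega)\le m\,\bar\Phi(u_N+r)+A_m(r).
$$
\end{proposition}

For the lower bound we build cores in only $m$ of the $N$ cells.

\begin{proposition}\label{prop:lower}
Let $2\le m\le N$ and $0\le\varepsilon<1$. Let $a_1,\ldots,a_m\in\R^n$ be unit vectors with $\langle a_i,a_j\rangle\le\varepsilon$ for $i\ne j$. Put $M=\max_i\langle a_i,Z\rangle$ and $d=\sqrt2r/\sqrt{1-\varepsilon}$. Then
$$
K_{N,n}(r)\ge e^{-d^2/2}E\left(e^{-dM}\,;\,M\ge u_N+r-d\right).
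$$
\end{proposition}

When $\varepsilon=0$, this is the expectation in \eqref{eq:A} restricted to the event $M_m\ge u_N-(\sqrt2-1)r$. The two bounds meet when $m$ is chosen so that $M_m$ concentrates at this level.

\section{Many cells}

\begin{proposition}\label{prop:fixed}
Fix $r>0$ and let $N\to\infty$ with $n/(\log N)^2\to\infty$. Then
$$
K_{N,n}(r)=\{1+o(1)\}\exp\left\{-2r\sqrt{\log N}-(\sqrt2-1)r^2\right\},
$$
and $K_{N,n}(r)/A_N(r)\to\exp\{(2-\sqrt2)r^2\}$. The upper bound holds uniformly over all $n\ge1$.
\end{proposition}

The number of cells in which the construction builds a core is
$$
m=N\exp\left[-\{(2-\sqrt2)r+o(1)\}\sqrt{\log N}\right].
$$
For larger radii this number becomes a smaller power of $N$, until a single core gives the optimal exponent.

\begin{proposition}\label{prop:large}
Fix $\rho>0$, put $r=\rho\sqrt{2\log N}$, and let $N\to\infty$ with $n/\log N\to\infty$. Then
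$$
-\frac{\log K_{N,n}(r)}{\log N}\to
\begin{cases}
2\sqrt2\rho+(2\sqrt2-2)\rho^2,&\rho\le1+\sqrt2,\\
(1+\rho)^2,&\rho\ge1+\sqrt2.
\end{cases}
$$
For the simplicial partition, $-\log A_N(r)/\log N\to2\sqrt2\rho+2\rho^2$.
\end{proposition}

Finally, we return to the setting of \cite{FFF2018}, where the data are a Lipschitz image of a Gaussian vector.

\begin{corollary}\label{cor:class}
Let $g$ be a $\Lambda$-Lipschitz map from $\R^n$ to a metric space. Let $h$ be a Borel classifier on that space with finitely many classes, each of probability at most $1/N$ under the law of $g(Z)$. For fixed $r>0$ and $N\to\infty$, uniformly in $n$, $g$ and $h$,
$$
\pr\left[h\text{ is constant on }B\{g(Z),\Lambda r\}\right]\le\{1+o(1)\}\,e^{-2r\sqrt{\log N}-(\sqrt2-1)r^2}.
$$
Equality is attained for $g(x)=\Lambda x$ and suitable $h$ when $n/(\log N)^2\to\infty$.
\end{corollary}

\appendix

\section{Proofs}

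\begin{proof}[Proof of Proposition~\ref{prop:never}]
Write $l_i(x)=\langle a_i,x\rangle+b_i$. The $r$-core of $\Omega_i(b)$ is
$$
S_i(b)=\{x:l_i(x)-l_j(x)\ge\sqrt2r\text{ for all }j\ne i\}.
$$
Given $i$, choose two other indices $j,k$. The affine function $l_i-(l_j+l_k)/2$ has gradient of length $\sqrt{3/2}$, so it exceeds $(\sqrt2-\sqrt{3/2})r>0$ on $S_i(b)^{+r}$. It vanishes at an apex of the cone $\Omega_i(b)$, and this cone has nonempty interior. Hence
$$
\gamma\{S_i(b)^{+r}\}<\gamma\{\Omega_i(b)\},\quad i=1,\ldots,N.
$$

Assume that $b_1$ is a largest coordinate of $b$, and obtain $b'$ by increasing it slightly. Since the $a_i$ are affinely independent, the sets $S_i(b')$ are translates of the $S_i(b)$ by a common small vector. Thus $\gamma\{S_i(b')^{+r}\}<\gamma\{\Omega_i(b)\}$ for all $i$. By \eqref{eq:fill}, there is a partition $\Omega'$ with the cell measures of $\Omega(b)$ and $C_r(\Omega')\ge\sum_iP_i(b')$.

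By \eqref{eq:tilt}, $\sum_iP_i(b)=e^{-r^2}E\{\exp(-\sqrt2r\xi_{I_b})\}$. The event $I_{b'}\ne I_b$ has positive probability. On it, almost surely, $I_{b'}=1$ and $\xi_1+b_1<\xi_{I_b}+b_{I_b}$, which gives $\xi_{I_{b'}}<\xi_{I_b}$. Therefore $\sum_iP_i(b')>\sum_iP_i(b)$.
\end{proof}

The proof of Lemma~\ref{lem:sep} uses a standard fact about parallel sets, which we prove for completeness.

\begin{lemma}\label{lem:layer}
For $a_0>0$ there is $C=C(n,a_0)$ such that, for all nonempty closed $H\subset\R^n$, $a\ge a_0$ and $t>0$,
$$
\gamma\{x:a\le\dist(x,H)\le a+t\}\le Ct.
$$
\end{lemma}

\begin{proof}
Call the layer $T$. For each of the $2n$ signed coordinate vectors $e$, let $T_e$ be the closed set of $x\in T$ that have a nearest point $w\in H$ with $\langle w-x,e\rangle\ge|w-x|/\sqrt n$. These sets cover $T$. For such $x$ and $w$, put $\rho=|w-x|$. If $2\sqrt n\,t<s\le a_0/\sqrt n$, then
$$
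|x+se-w|^2\le\rho^2-s\rho/\sqrt n<\rho^2-2t\rho\le a^2,
$$
so $x+se\notin T$. Every segment of length $a_0/\sqrt n$ parallel to $e$ therefore meets $T_e$ in a set of diameter at most $2\sqrt n\,t$. Sum over consecutive segments against the normal density and apply Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
We use induction on $k$, the case $k=1$ being trivial. Suppose that the lemma holds for fewer than $k$ sets and fails for $k$ sets in dimensions $n$ and $\ell$. Adding coordinates, we may assume that $\ell\ge k$. For a counterexample $(y,S,f)$ write
\begin{gather*}
\tau_{ij}=|y_i-y_j|,\qquad p_i=\gamma(S_i),\\
R_i(z)=E\{f_i(z+\xi)\},\qquad g_i=p_i-R_i(y_i)>0.
\end{gather*}
The functions $R_i$ are $1$-Lipschitz, have bounded derivatives of all orders, and sum to $1$.

Let $\bar y$ be the mean of the $y_i$, and let $\|y\|_*$ be the sum of the singular values of the matrix with rows $y_i-\bar y$. For $\delta\in(0,1)$ put
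$$
J=\sum_{i=1}^k\log g_i+\delta\|y\|_*.
$$
The supremum of $J$ over counterexamples in these dimensions is bounded below uniformly in $\delta$. We show that it is attained, and that a maximizer satisfies
\begin{equation}\label{eq:goal}
\|y\|_*\le2k(k+1)\delta.
\end{equation}
This suffices. Indeed, the $S_i$ are disjoint, so
$$
\sum_ig_i\le\sum_i\{R_i(\bar y)-R_i(y_i)\}\le k\|y\|_*,
$$
and \eqref{eq:goal} forces $\sup J\to-\infty$ as $\delta\to0$.

\medskip\noindent{\it Step 1: existence of a maximizer.}
Let $D=\max\tau_{ij}$. One of the sets misses $B(0,D/2)$, so $J\le\log\pr(|Z|\ge D/2)+kD$. Along a maximizing sequence, $D$ is therefore bounded and the $g_i$ are bounded away from $0$. In particular, all the sets meet a fixed ball. Translating $y$ and $f$ together, we may take $\bar y=0$.

Pass to a subsequence along which $y$ and the $p_i$ converge, the $f_i$ converge weak$^*$ in $L^\infty$, and the functions $\dist(\cdot,S_i)$ converge locally uniformly. The last limits are the distance functions of closed sets, which satisfy \eqref{eq:sep} for the limit points. The numbers $R_i(y_i)$ converge to their values for the limit. By Fatou's lemma, any union of the limit sets has measure at least the limit of the corresponding sum of the $p_i$.

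If some limit points coincided, we could take the union of their sets and the sum of their functions. This would give a counterexample with fewer sets. Hence the limit points are distinct, and the limit is a counterexample that maximizes $J$. We fix it from now on, and allow the constants $C$ to depend on it. Put $\tau_*=\min_{i\ne j}\tau_{ij}$ and $e_{ij}=(y_i-y_j)/\tau_{ij}$.

\medskip\noindent{\it Step 2: level functions.}
Let $H_{ij}=\{w:\dist(w,S_j)\le\dist(w,S_i)\}$, and define
$$
s_{ij}(x)=\dist(x,H_{ij})-\dist(x,H_{ji})-\tau_{ij}/2.
$$
The closed sets $H_{ij}$ and $H_{ji}$ cover $\R^n$, and $s_{ij}$ is $1$-Lipschitz on each. Every segment from one to the other meets their intersection, so $s_{ij}$ is $1$-Lipschitz on $\R^n$. As $s_{ij}+s_{ji}=-\tau_{ij}$,
\begin{equation}\label{eq:s}
s_{ij}(x)+s_{ji}(x')\le|x-x'|-\tau_{ij}.
\end{equation}
For $x\in S_i$ and $w\in H_{ij}$ we have $\tau_{ij}\le|x-w|+\dist(w,S_j)\le2|x-w|$. Since $S_i\subset H_{ji}$, this shows that $s_{ij}\ge0$ on $S_i$.

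For $c=(c_j)_{j\ne i}\in\R^{k-1}$ put
$$
F_i(c)=\gamma\{x:s_{ij}(x)\ge c_j\text{ for all }j\ne i\}.
$$
The sets obtained for $c=0$ contain the $S_i$ and satisfy \eqref{eq:sep}, by \eqref{eq:s}. Maximality gives $F_i(0)=p_i$. Where $s_{ij}>-\tau_{ij}/2$ we have $s_{ij}=\dist(\cdot,H_{ij})-\tau_{ij}/2$, so $F_i$ is Lipschitz near $0$ by Lemma~\ref{lem:layer}.

\medskip\noindent{\it Step 3: three consequences of maximality.}
First, the $y_i$ are affinely independent. Otherwise choose a unit vector $a\in\R^k$ with $\sum a_i=0$ and $\sum a_iy_i=0$, and a unit vector $v\in\R^\ell$ orthogonal to all $y_i$. Replacing $y_i$ by $y_i+ta_iv$ increases $\|y\|_*$ by $|t|$ and each distance by at most $Ct^2$. The sets $\{s_{ij}\ge Ct^2\text{ for all }j\ne i\}$ satisfy \eqref{eq:sep} for the new points and have measures $p_i-O(t^2)$. Since the $R_i$ are smooth, the values of $J$ at $t$ and $-t$ sum to at least $2J+2\delta|t|-O(t^2)$, a contradiction. It follows that for each $i$ the linear map
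$$
c_i(\eta)=\left(\langle e_{ij},\eta\rangle\right)_{j\ne i},\quad\eta\in\R^\ell,
$$
is onto $\R^{k-1}$, and that $|\langle e_{ij},e_{il}\rangle|<1$ for $j\ne l$.

Second, dilate $y$, $S$ and $f$ by a common factor $\lambda$. The $i$th gap becomes $\gamma(\lambda S_i)-E\{f_i(y_i+\xi/\lambda)\}$. The derivative of $J$ at $\lambda=1$ vanishes, so
\begin{equation}\label{eq:dil}
\sum_i\frac{\alpha_i-\Delta R_i(y_i)}{g_i}=\delta\|y\|_*,\qquad\alpha_i:=\int_{S_i}(|x|^2-n)\,d\gamma.
\end{equation}

Third, move only $y_i$, to $y_i+\eta$ with $\eta$ small. The new value of $\|y\|_*$ is a convex $1$-Lipschitz function of $\eta$. It is thus at least $\|y\|_*+\langle\zeta_i,\eta\rangle$ for some $\zeta_i$ with $|\zeta_i|\le1$. The new distances satisfy $\tau'_{ij}-\tau_{ij}\le\langle e_{ij},\eta\rangle+C|\eta|^2$. Replace $S_i$ by $\{s_{ij}\ge\tau'_{ij}-\tau_{ij}\text{ for all }j\ne i\}$ and keep the other sets. Then \eqref{eq:sep} holds by \eqref{eq:s}, and maximality gives
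$$
F_i\{c_i(\eta)\}-C|\eta|^2-R_i(y_i+\eta)\le g_ie^{-\delta\langle\zeta_i,\eta\rangle}.
$$
With $\beta_i=\nabla R_i(y_i)-\delta g_i\zeta_i$, this yields
\begin{equation}\label{eq:D}
D_i(\eta):=F_i\{c_i(\eta)\}-p_i-\langle\beta_i,\eta\rangle\le C|\eta|^2.
\end{equation}
As $F_i$ is bounded, \eqref{eq:D} holds for all $\eta$ after enlarging $C$. Applied on the kernel of $c_i$, it shows that $\langle\beta_i,\eta\rangle$ is a linear function of $c_i(\eta)$.

\medskip\noindent{\it Step 4: perturbed sets.}
For small $\varepsilon>0$ put $t=\varepsilon\log(1/\varepsilon)$ and $\kappa=2t^2/\tau_*$. The events $\varepsilon|Z|>t/2$ and $\varepsilon|\xi|>t/2$ have probability smaller than any power of $\varepsilon$. Smoothing on the probit scale, as in \cite{BL1996}, define
\begin{align*}
v_{ij}(x)&=\varepsilon\,\Phi^{-1}\left[\pr\{s_{ij}(x+\varepsilon Z)\ge0\}\right],\\
q_{ij}(x)&=\operatorname{median}\{s_{ij}(x)-\kappa,\ v_{ij}(x),\ s_{ij}(x)+\kappa\}.
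\end{align*}
These functions are finite and continuous.

Let $|x-x'|<\tau_{ij}$. By \eqref{eq:s}, the sets $\{z:s_{ij}(x+\varepsilon z)\ge0\}$ and $\{z:s_{ji}(x'+\varepsilon z)\ge0\}$ are at distance at least $(\tau_{ij}-|x-x'|)/\varepsilon$. By \eqref{eq:two}, inequality \eqref{eq:s} holds at $(x,x')$ with $v$ in place of $s$. The median is monotone and commutes with every map $a\mapsto a_0-a$, so also
$$
q_{ij}(x)+q_{ji}(x')\le|x-x'|-\tau_{ij}<0.
$$
Since $e_{ij}=-e_{ji}$, the closed sets
$$
S_i(\eta)=\{x:q_{ij}(x)\ge\langle e_{ij},\eta\rangle\text{ for all }j\ne i\}
$$
satisfy \eqref{eq:sep} for every $\eta$. Since $|q_{ij}-s_{ij}|\le\kappa$,
\begin{equation}\label{eq:close}
\left|\gamma\{S_i(\eta)\}-F_i\{c_i(\eta)\}\right|\le Ct^2,\quad|\eta|\le t.
\end{equation}

\medskip\noindent{\it Step 5: comparison with a random translation.}
Fix $i$. Let $T(t)$ be the set of $x$ such that $s_{ij}(x)\ge-t$ for all $j\ne i$ and $s_{ij}(x)<t$ for at least two $j$. Put $\omega(t)=\gamma\{T(t)\}$. We claim that, uniformly in $x$,
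\begin{equation}\label{eq:point}
\pr(x+\varepsilon Z\in S_i)\le\pr\{x\in S_i(\varepsilon\xi)\}+C\sqrt t\,1_{T(t)}(x)+O(\varepsilon^3).
\end{equation}

If $\dist(x,S_i)>t$, the left side is $O(\varepsilon^3)$. So assume that $\dist(x,S_i)\le t$, which implies $s_{ij}(x)\ge-t$ for all $j$. Let $V=\{j:s_{ij}(x)<t\}$. For $j\notin V$ we have $q_{ij}(x)\ge t/2$, whence
\begin{equation}\label{eq:active}
\pr\{x\in S_i(\varepsilon\xi)\}\ge\pr\{\varepsilon\langle e_{ij},\xi\rangle\le q_{ij}(x)\ \forall j\in V\}-O(\varepsilon^3).
\end{equation}
This proves \eqref{eq:point} if $V$ is empty.

For $j\in V$, let $w_j$ be a nearest point to $x$ in $H_{ij}$, and put $\nu_j=(x-w_j)/|x-w_j|$. Here $|x-w_j|=\tau_{ij}/2+s_{ij}(x)\ge\tau_*/4$. For $|z|\le t$,
$$
s_{ij}(x+z)\le|x+z-w_j|-\tau_{ij}/2\le s_{ij}(x)+\langle\nu_j,z\rangle+\kappa.
$$
Consequently,
\begin{equation}\label{eq:half}
\pr(x+\varepsilon Z\in S_i)\le\pr\{-\varepsilon\langle\nu_j,Z\rangle\le s_{ij}(x)+\kappa\ \forall j\in V\}+O(\varepsilon^3).
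\end{equation}
If $V=\{j\}$, the left side is also at most $\Phi\{v_{ij}(x)/\varepsilon\}$. As $q_{ij}\ge\min(v_{ij},s_{ij}+\kappa)$, we obtain \eqref{eq:point} from \eqref{eq:active}.

It remains to treat $|V|\ge2$, in which case $x\in T(t)$. For $j\in V$, let $x_j$ be a nearest point to $w_j$ in $S_j$. Then
\begin{gather*}
|x-w_j|\le\tau_{ij}/2+t,\qquad|x-x_j|\ge\tau_{ij}-t,\\
|w_j-x_j|\le\dist(w_j,S_i)\le\tau_{ij}/2+2t.
\end{gather*}
The parallelogram law gives $|(x-w_j)-(w_j-x_j)|^2\le Ct$, so $x-x_j=\tau_{ij}\nu_j+O(\sqrt t)$. For distinct $j,l\in V$, the separation of $S_j$ and $S_l$ now gives
$$
|\tau_{ij}e_{ij}-\tau_{il}e_{il}|=\tau_{jl}\le|x_j-x_l|\le|\tau_{ij}\nu_j-\tau_{il}\nu_l|+C\sqrt t.
$$
Squaring, we find
$$
\langle\nu_j,\nu_l\rangle\le\langle e_{ij},e_{il}\rangle+C\sqrt t.
$$
Recall that $|\langle e_{ij},e_{il}\rangle|<1$. By \eqref{eq:slepian}, we may replace $-\langle\nu_j,Z\rangle$ by $\langle e_{ij},\xi\rangle$ in \eqref{eq:half} at a cost of $C\sqrt t$. Lowering the thresholds from $s_{ij}(x)+\kappa$ to $q_{ij}(x)$ costs at most $C\kappa/\varepsilon\le C\sqrt t$. With \eqref{eq:active}, this proves \eqref{eq:point}.

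The integral of the left side of \eqref{eq:point} against $\gamma$ is $\pr(\sqrt{1+\varepsilon^2}\,Z\in S_i)$, which equals $p_i+\varepsilon^2\alpha_i/2+O(\varepsilon^4)$. Hence
\begin{equation}\label{eq:mean}
E\left[\gamma\{S_i(\varepsilon\xi)\}\right]\ge p_i+\varepsilon^2\alpha_i/2-C\sqrt t\,\omega(t)-O(\varepsilon^3).
\end{equation}

\medskip\noindent{\it Step 6: the error from the corners is negligible.}
By \eqref{eq:close} and \eqref{eq:mean}, $E\{D_i(\varepsilon\xi)\}\ge-C\{t^2+\sqrt t\,\omega(t)\}$. Using \eqref{eq:D} and the identity $|a|=2a_+-a$, we get
\begin{equation}\label{eq:L1}
E|D_i(\varepsilon\xi)|\le C\{t^2+\sqrt t\,\omega(t)\}.
\end{equation}

Take distinct $j,l$ other than $i$, and $c\in[-2\varepsilon,-\varepsilon]^{k-1}$. The mixed second difference of $F_i$ at $c$, with step $3\varepsilon$ in the coordinates $j$ and $l$, equals
$$
\gamma\{s_{ih}\ge c_h\ \forall h\ne i,\quad s_{ij}<c_j+3\varepsilon,\quad s_{il}<c_l+3\varepsilon\}.
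$$
The sum of these differences over the pairs $\{j,l\}$ is at least $\omega(\varepsilon)$. They are unchanged when an affine function is subtracted from $F_i$, and by Step~3, $D_i$ is $F_i$ minus an affine function, evaluated at $c_i(\eta)$. Moreover, $c_i(\varepsilon\xi)$ has density at least $C^{-1}\varepsilon^{1-k}$ on $[-2\varepsilon,2\varepsilon]^{k-1}$. Averaging over $c$ therefore gives
$$
\omega(\varepsilon)\le C\,E|D_i(\varepsilon\xi)|\le C\{t^2+\sqrt t\,\omega(t)\}.
$$

Thus a bound $\omega(\varepsilon)=O(\varepsilon^\theta)$ with $0\le\theta\le3/2$ implies the same bound with any exponent below $\theta+1/2$. Starting from $\omega\le1$, four iterations give $\omega(\varepsilon)=O(\varepsilon^{7/4})$. (For $k=2$, simply $\omega=0$.) With \eqref{eq:L1}, we conclude that
\begin{equation}\label{eq:small}
\sqrt t\,\omega(t)=o(\varepsilon^2),\qquad E|D_i(\varepsilon\xi)|=O(t^2).
\end{equation}

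\medskip\noindent{\it Step 7: the second variation.}
Put $\eta=\varepsilon\xi$. Translate all the $y_i$ by $\eta$, replace each $S_i$ by $S_i(\eta)$, and keep $f$. This preserves \eqref{eq:sep} and $\|y\|_*$. The gaps are multiplied by $1+U_i$, where
$$
U_i=\frac{\gamma\{S_i(\eta)\}-R_i(y_i+\eta)}{g_i}-1.
$$
We always have
\begin{equation}\label{eq:U}
\sum_iU_i\le(k+1)\sum_iU_i^2.
\end{equation}
Indeed, if all $U_i\ge-1/2$, then $\sum(U_i-U_i^2)\le\sum\log(1+U_i)\le0$ by maximality. Otherwise $\sum U_i^2>1/4$, and \eqref{eq:U} follows from $U_i\le U_i^2+1/4$.

Now $E\{R_i(y_i+\eta)\}=R_i(y_i)+\varepsilon^2\Delta R_i(y_i)/2+O(\varepsilon^4)$. Together with \eqref{eq:dil}, \eqref{eq:mean} and \eqref{eq:small}, this gives
$$
\sum_iE(U_i)\ge\varepsilon^2\delta\|y\|_*/2-o(\varepsilon^2).
$$
On the event $|\eta|\le t$, \eqref{eq:close} and the definition of $\beta_i$ give
$$
U_i=-\delta\langle\zeta_i,\eta\rangle+D_i(\eta)/g_i+O(t^2).
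$$
On this event $|D_i(\eta)|\le Ct$, so $E\{D_i(\eta)^2;|\eta|\le t\}=O(t^3)$ by \eqref{eq:small}. Since $U_i$ is bounded, it follows that $E(U_i^2)\le\delta^2\varepsilon^2+o(\varepsilon^2)$. Taking expectations in \eqref{eq:U}, dividing by $\varepsilon^2$ and letting $\varepsilon\to0$ proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sep}]
Put $d=\sqrt2r$ and $p_i=\gamma(S_i)$. The function
$$
Q(w)=E\left(\min_iw_ie^{-d\xi_i-d^2/2}\right),\quad w\in[0,\infty)^k,
$$
is continuous. It vanishes on the boundary of the orthant and is positive in the interior. In the interior it is differentiable, and \eqref{eq:tilt} gives $\partial_iQ(w)=P_i(b)$ with $b_i=-d^{-1}\log w_i$. At a maximum of $Q$ on the compact set $\{w\ge0:\sum w_ip_i=1\}$, we therefore have $P_i(b)=\lambda p_i$ for all $i$ and some $\lambda$.

Apply Lemma~\ref{lem:sep} with $y_i$ equal to $-d$ times the $i$th coordinate vector of $\R^k$. Take $f_i(z)$ to be the indicator that $i$ is the first index maximizing $z_i+b_i$, so that $E\{f_i(y_i+\xi)\}=P_i(b)$. Then $p_i\le\lambda p_i$ for some $i$. Hence $\lambda\ge1$.
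\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $S_1,\ldots,S_k$ be the $r$-cores of positive measure. Each $S_i^{+r}$ lies in a cell, so \eqref{eq:iso} gives $\gamma(S_i)\le\bar\Phi(u_N+r)$. This suffices if $k\le m$.

Otherwise take $b$ from Corollary~\ref{cor:sep}, and relabel the cores so that $b_1\ge\cdots\ge b_k$. We use the preceding bound for the first $m$ cores. If $I_b=i>m$, then $\xi_i\ge\xi_j+b_j-b_i\ge\xi_j$ for all $j\le m$, so $\xi_i\ge M_m$. By \eqref{eq:tilt},
$$
\sum_{i>m}\gamma(S_i)\le e^{-r^2}E\left(e^{-\sqrt2r\xi_{I_b}}\,;\,I_b>m\right)\le A_m(r).
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $V_i=\{x:\langle a_i,x\rangle\ge\langle a_j,x\rangle\text{ for all }j\}$, and put
$$
S_i=da_i+\{x\in V_i:\langle a_i,x\rangle\ge u_N+r-d\}.
$$
For $x\in S_i$ and $j\ne i$,
$$
\frac{\langle a_i-a_j,x\rangle}{|a_i-a_j|}\ge d\left(\frac{1-\langle a_i,a_j\rangle}2\right)^{1/2}\ge r,\qquad\langle a_i,x\rangle\ge u_N+r.
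$$
So $S_i^{+r}$ lies in the interior of $V_i$ and in the half-space $\{\langle a_i,x\rangle>u_N\}$. These neighbourhoods are thus disjoint and have measure at most $1/N$. Changing variables by $da_i$ gives
$$
\gamma(S_i)=e^{-d^2/2}E\left(e^{-dM}\,;\,Z\in V_i,\ M\ge u_N+r-d\right).
$$
Sum over $i$ and apply \eqref{eq:fill}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
Write $L=\log N$, so that $u_N=\sqrt{2L}+o(1)$. We use the classical facts that $M_m-\sqrt{2\log m}\to0$ in probability and in mean, and that $E[\exp\{\lambda(M_m-EM_m)\}]\le e^{\lambda^2/2}$ for all real $\lambda$. By uniform integrability,
\begin{equation}\label{eq:Am}
A_m(r)=\exp\left\{-r^2-\sqrt2r\sqrt{2\log m}+o(1)\right\},\quad m\to\infty.
\end{equation}
Let $B_N=\exp\{-2r\sqrt L-(\sqrt2-1)r^2\}$ and fix $0<\eta<(\sqrt2-1)r$.

For the upper bound, choose $m$ with
$$
\sqrt{2\log m}=\sqrt{2L}-(\sqrt2-1)r-\eta+o(1).
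$$
Since $\bar\Phi(u_N+r)\le e^{-ru_N}/N$,
$$
m\,\bar\Phi(u_N+r)\le\exp\left\{-(\sqrt2r+\eta)\sqrt{2L}+o(\sqrt L)\right\}=o(B_N).
$$
By \eqref{eq:Am}, $A_m(r)/B_N\to e^{\sqrt2r\eta}$. Proposition~\ref{prop:upper} now gives
$$
\limsup_{N\to\infty}\,\sup_n K_{N,n}(r)/B_N\le e^{\sqrt2r\eta}.
$$

For the lower bound, put $\varepsilon=2\sqrt{L/n}$, so that $\varepsilon\sqrt L\to0$. By Hoeffding's inequality, two independent uniform vectors in $\{\pm n^{-1/2}\}^n$ have inner product above $\varepsilon$ with probability at most $N^{-2}$. Hence there are $N$ unit vectors in $\R^n$ with all inner products at most $\varepsilon$. Let $d=\sqrt2r/\sqrt{1-\varepsilon}=\sqrt2r+o(L^{-1/2})$. Keep $m$ of these vectors, where
$$
\sqrt{2\log m}=u_N+r-d+\eta+o(1).
$$
The choice of $\eta$ ensures that $m\le N$ for large $N$.

By the union bound, $M\le\sqrt{2\log m}$ with probability tending to $1$. By \eqref{eq:slepian}, $M$ is stochastically at least $\sqrt{1-\varepsilon}\,M_m+\sqrt\varepsilon\,\xi_{m+1}$, which differs from $\sqrt{2\log m}$ by $o(1)$ in probability. So $M\ge u_N+r-d$ with probability tending to $1$. Proposition~\ref{prop:lower} gives
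$$
K_{N,n}(r)\ge\{1-o(1)\}\exp\left(-d^2/2-d\sqrt{2\log m}\right)=\left\{e^{-\sqrt2r\eta}+o(1)\right\}B_N.
$$
Letting $\eta\to0$ proves $K_{N,n}(r)/B_N\to1$. The limit of $K_{N,n}(r)/A_N(r)$ follows from \eqref{eq:Am}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Again write $L=\log N$. Let $m=\lceil N^{\theta^2}\rceil$ with fixed $\theta>0$, and let $z=(1-\eta)\sqrt{2\log m}$ with $0<\eta<1$. By the Cauchy--Schwarz inequality and $M_m\ge\xi_1$,
$$
E\left(e^{-\sqrt2rM_m}\right)\le e^{-\sqrt2rz}+e^{2r^2}\exp\{-m\bar\Phi(z)/2\}.
$$
The last term is smaller than any power of $N^{-1}$. Also $\pr(M_m\le\sqrt{2\log m})\to1$. Letting $\eta\to0$, we obtain
\begin{equation}\label{eq:exp}
A_m(r)=N^{\theta^2-(\theta+\sqrt2\rho)^2+o(1)},\qquad m\,\bar\Phi(u_N+r)=N^{\theta^2-(1+\rho)^2+o(1)}.
\end{equation}
The case $\theta=1$ is the assertion about $A_N(r)$.

Put $\mu=1-(\sqrt2-1)\rho$. The assertion about $K_{N,n}$ can be written as
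$$
K_{N,n}(r)=N^{(\mu_+)^2-(1+\rho)^2+o(1)}.
$$

Suppose that $\mu>0$. As $\mu+\sqrt2\rho=1+\rho$, the upper bound follows from Proposition~\ref{prop:upper} and \eqref{eq:exp} with $\theta=\mu$. For the lower bound take $\theta\in(\mu,1)$, and use $m$ of the vectors from the previous proof, now with $\varepsilon=2\sqrt{L/n}\to0$. The same two estimates show that $M/\sqrt{2L}\to\theta$ in probability, while $(u_N+r-d)/\sqrt{2L}\to\mu$. Proposition~\ref{prop:lower} gives $K_{N,n}(r)\ge N^{\theta^2-(\theta+\sqrt2\rho)^2+o(1)}$. Let $\theta\downarrow\mu$.

Suppose that $\mu\le0$, so that $\sqrt2\rho\ge1+\rho$. The upper bound follows from Proposition~\ref{prop:upper} and \eqref{eq:exp} by letting $\theta\downarrow0$. For the lower bound, take one cell to be a half-space. Its $r$-core has measure $\bar\Phi(u_N+r)=N^{-(1+\rho)^2+o(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
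Let $\Omega$ be the partition of $\R^n$ into the level sets of $h\circ g$. If $h$ is constant on $B\{g(x),\Lambda r\}$, then $B(x,r)$ lies in a single cell. So the probability is at most $C_r(\Omega)$. The proof of the upper bound in Proposition~\ref{prop:fixed} uses only Proposition~\ref{prop:upper}, and so applies to $\Omega$. For $g(x)=\Lambda x$ the probability equals $C_r(\Omega)$, and every Borel partition arises from some $h$.
\end{proof}

\end{document}
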